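\documentclass{article}

\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry,indentfirst}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jt}{\langle t\rangle}

\title{Nonlinear Stability and the Sobolev Threshold \(\nu^{1/3}\) for Monotone Shear Flows in 2D MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear 2D incompressible magnetohydrodynamic equations on \(\mathbb T\times\mathbb R\), with viscosity and resistivity equal to \(\nu\in[0,1]\), near a monotone shear flow in a uniform horizontal field of any nonzero strength. The shear rate varies slowly but may stay far from every constant. We prove global stability and enhanced dissipation for \(H^7\) perturbations of size \(\epsilon\le c\nu^{1/3}\). For arbitrary \(\nu\), including the ideal case \(\nu=0\), we prove stability up to time \(c/\epsilon\). Even for Couette flow, earlier results required a loss in the threshold for the first statement and Gevrey data for the second. Matching lower bounds show that \(\nu^{1/3}\) is exactly the size at which the vorticity and current perturbations cease to be uniformly small.
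\end{abstract}

\section{Introduction}

An incompressible conducting fluid with equal viscosity and resistivity \(\nu\ge0\) is governed by the magnetohydrodynamic (MHD) equations. We pose them on \(\mathbb T_x\times\mathbb R_y\), with \(\mathbb T=\mathbb R/2\pi\mathbb Z\):
\begin{equation}
\label{eq:MHD}
\begin{dcases}
\partial_t\widetilde v+\widetilde v\cdot\nabla\widetilde v+\nabla\widetilde p=\widetilde b\cdot\nabla\widetilde b+\nu\Delta\widetilde v,\\
\partial_t\widetilde b+\widetilde v\cdot\nabla\widetilde b=\widetilde b\cdot\nabla\widetilde v+\nu\Delta\widetilde b,\\
\nabla\cdot\widetilde v=\nabla\cdot\widetilde b=0.
\end{dcases}
\end{equation}
The unknowns are the velocity \(\widetilde v\), the magnetic field \(\widetilde b\), and the total pressure \(\widetilde p\). The case \(\nu=0\) is ideal MHD.

Every profile \(U_\ini(y)\) and every constant \(\beta\) give an exact solution
\[v_E=(U(t,y),0),\qquad b_E=(\beta,0),\qquad U(t)=e^{\nu t\partial_y^2}U_\ini.\]
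Write \(\widetilde v=v_E+v\) and \(\widetilde b=b_E+b\). The Els\"asser variables \(z^\pm=v\pm b\) then satisfy
\begin{equation}
\label{eq:perturbation}
\partial_tz^\pm+(U\mp\beta)\partial_xz^\pm+U'z_2^\mp e_1+z^\mp\cdot\nabla z^\pm+\nabla p=\nu\Delta z^\pm,\qquad\nabla\cdot z^\pm=0,
\end{equation}
where \(U'=\partial_yU\) and \(e_1=(1,0)\). We address two questions about this system. For \(\nu>0\), the threshold problem asks how small the data must be, in terms of \(\nu\), for the solution to remain near the shear flow forever. For \(\nu=0\), one asks how long a perturbation of size \(\epsilon\) remains under control.

Without a magnetic field, Bedrossian--Vicol--Wang \cite{BVW} proved stability of shear flows close to Couette for Sobolev perturbations of size \(\nu^{1/2}\). For Couette flow itself, Masmoudi--Zhao \cite{MZ} and Wei--Zhang \cite{WZ} reached \(\nu^{1/3}\). A magnetic field makes the problem harder. The horizontal components no longer undergo inviscid damping, the vertical ones decay like \(t^{-1}\) instead of \(t^{-2}\), and the vorticity and current grow linearly.

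For Couette flow in a uniform field, Dolce \cite{Dolce} obtained the threshold \(\nu^{2/3}\) when \(|\beta|>1/2\). Further results, covering unequal viscosity and resistivity, are due to Jin--Ren--Wei \cite{JRW} and Wang--Zhang \cite{WangZhang}. Zhao--Zi \cite{ZhaoZi} treated resistivity without viscosity, and Wu--Yu--Zhu \cite{WYZ} studied the infinite channel. The best result we know of for \eqref{eq:MHD} is due to Knobel \cite{KnobelEcho}, who reached the exponent \(1/3^+\), that is, \(\nu^{1/3}\) up to a loss that degenerates as \(\nu\to0\). For ideal MHD near Couette flow, Knobel \cite{KnobelIdeal} proved stability up to times of order \(\epsilon^{-1}\) for Gevrey data, together with linear growth of the vorticity and current.

Less is known for other profiles. Chen--Zi \cite{ChenZi} proved the threshold \(\nu^{5/6+}\) when \(U_\ini\) is close to Couette and \(|\beta|\) is large. Recently, Li \cite{Li} obtained sharp rates and scattering for the \emph{linearized ideal} equations, for every \(\beta\ne0\) and every monotone profile with slowly varying shear rate. That work builds on the weighted energies of Li--Zhang--Zhao \cite{LZZ} for compressible flow.

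We solve the nonlinear problem for the class of profiles in \cite{Li}. Fix \(\beta\ne0\) and an integer \(N\ge7\), and assume
\begin{equation}
\label{eq:assumption}
0<U'_{\inf}\le U_\ini'(y)\le U'_{\sup}<\infty,\qquad\|U_\ini''\|_{W^{N+2,\infty}}\le\delta.
\end{equation}
Couette flow is included. So is \(U_\ini'(y)=2+\sin(y/\ell)\) for large \(\ell\), whose shear rate oscillates between \(1\) and \(3\).

To state the results, let \(\bar f\) be the average of \(f\) in \(x\), and put \(f_{\ne}=f-\bar f\). Let \(\omega=\nabla^\perp\cdot v\) and \(j=\nabla^\perp\cdot b\), with \(\nabla^\perp=(-\partial_y,\partial_x)\). We denote by \(\|f(t)\|_s\) the \(H^s(\mathbb T\times\mathbb R)\) norm of \(f(t)\), regarded as a function of
\begin{equation}
\label{eq:coordinates}
X=x-tU(t,y),\qquad Y=U(t,y).
\end{equation}
Initial data are always divergence free, and
\[\epsilon=\|(v_\ini,b_\ini)\|_{H^N(\mathbb T\times\mathbb R)}.\]

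\begin{theorem}[Stability threshold]
\label{thm:threshold}
There are constants \(\delta,c_0,\kappa,C>0\), depending only on \(U'_{\inf}\), \(U'_{\sup}\), \(\beta\), and \(N\), with the following property. Assume \eqref{eq:assumption}, \(0<\nu\le1\), and \(\epsilon\le c_0\nu^{1/3}\). Then the solution of \eqref{eq:perturbation} is global, and for all \(t\ge0\),
\begin{equation}
\label{eq:main}
\|(\bar v,\bar b)(t)\|_N+e^{\kappa\nu^{1/3}t}\|(v,b)_{\ne}(t)\|_N\le C\epsilon.
\end{equation}
Moreover,
\begin{equation}
\label{eq:rates}
\begin{aligned}
\|(v_1,b_1)_{\ne}(t)\|_{L^2\cap L^\infty}&\le C\epsilon\,e^{-\kappa\nu^{1/3}t},\\
\|(v_2,b_2)(t)\|_{L^2\cap L^\infty}&\le C\epsilon\,\jt^{-1}e^{-\kappa\nu^{1/3}t},\\
\|(\omega,j)_{\ne}(t)\|_{L^2\cap L^\infty}&\le C\epsilon\,\jt\,e^{-\kappa\nu^{1/3}t}.
\end{aligned}
\end{equation}
\end{theorem}

The second result places no relation between \(\epsilon\) and \(\nu\), so it covers ideal MHD.

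\begin{theorem}[Long-time Sobolev stability]
\label{thm:lifespan}
With the constants of Theorem \ref{thm:threshold}, assume \eqref{eq:assumption}, \(0\le\nu\le1\), and \(0<\epsilon\le c_0\). Then the solution exists on \([0,c_0/\epsilon]\) and satisfies \eqref{eq:main} and \eqref{eq:rates} there.
\end{theorem}

The growth and decay rates are attained by the nonlinear solution.

\begin{theorem}[Lower bounds]
\label{thm:lower}
In the setting of Theorem \ref{thm:lifespan}, let \(T=\min\{c_0/\epsilon,\nu^{-1/3}\}\), and suppose that \(\|(v_\ini,b_\ini)_{\ne}\|_{L^2}\ge\mu\epsilon\) for some \(\mu\in(0,1]\). There is \(c>0\), depending only on \(U'_{\inf},U'_{\sup},\beta,N\), such that for \(0\le t\le c\mu^2T\),
\[\|(v,b)_{\ne}\|_{L^2}\ge c\mu\epsilon,\qquad\|(v_2,b_2)\|_{L^2}\ge c\mu^2\epsilon\jt^{-1},\qquad\|(\omega,j)_{\ne}\|_{L^2}\ge c\mu^2\epsilon\jt.\]
\end{theorem}

These theorems identify the exponent \(1/3\) in the following sense. Fix any divergence-free \((v_*,b_*)\in H^N\) that depends on \(x\), and take data \(\epsilon_\nu(v_*,b_*)\) with \(\epsilon_\nu\to0\) as \(\nu\to0\). Then
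\begin{equation}
\label{eq:iff}
\sup_{t\ge0}\|(\omega,j)(t)\|_{L^2}\longrightarrow0\qquad\text{if and only if}\qquad\epsilon_\nu\nu^{-1/3}\longrightarrow0.
\end{equation}
We do not claim that enhanced dissipation fails for larger data.

For Couette flow, Theorem \ref{thm:threshold} removes the loss in \cite{KnobelEcho}, and Theorem \ref{thm:lifespan} replaces the Gevrey class of \cite{KnobelIdeal} by \(H^7\). Compared with \cite{ChenZi}, the exponent drops from \(5/6^+\) to \(1/3\), and neither a strong field nor closeness to Couette is needed, although we ask for more derivatives.

Our starting point is the linear mechanism of \cite{Li}. There the term \(U'z_2^\mp e_1\) is absorbed by adding a multiple of the magnetic potential to the velocity, a correction that goes back to \cite{KnobelIdeal}. The corrected field is not divergence free, so the pressure does work on it. A bounded weight \(\exp(\gamma\arctan(\cdot))\) with large \(\gamma\) absorbs this work.

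In the nonlinear problem, the perturbation creates its own shear \(\partial_yz_1\), of size \(\epsilon t\). The corresponding term \(z_2\partial_yz_1\) is the main obstruction, because at top order the factor \(z_2\) decays only like \(\langle t-\eta/k\rangle^{-1}\), which is not integrable. We remove this term by applying the same correction to the \emph{total} shear, after differentiating the equation. The result is a good unknown in the sense of Alinhac \cite{Alinhac}. We must then commute the weight with the nonlinear transport, without help from viscosity. For this we add a second weight that depends on the terminal time \(T\). When \(T=\nu^{-1/3}\), it also produces enhanced dissipation, like the multipliers of \cite{BGM,BVW}. The coordinates \eqref{eq:coordinates} are those of \cite{BVW}, and arctangent weights for shear flows appear already in Zillinger \cite{Zillinger}.

We use the following notation. The norm \(\|\cdot\|=\|\cdot\|_0\) and the inner product \(\langle\cdot,\cdot\rangle\) are those of \(L^2(dX\,dY)\). The variables dual to \((X,Y)\) are \((k,\eta)\), and \(\jt=(1+t^2)^{1/2}\). We write \(z=(z^+,z^-)\). The operator \(\partial_X^{-1}\) is applied only to functions with zero average. Constants \(C\), and those implicit in \(\lesssim\) and \(\approx\), depend only on \(U'_{\inf},U'_{\sup},\beta,N\). They never depend on \(t,T,\nu,\delta\), or the size of the solution.

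Section \ref{sec2} transforms the system and derives the equation for the corrected variables. Section \ref{sec3} proves the weighted energy estimate. Theorems \ref{thm:threshold} and \ref{thm:lifespan} are proved in Section \ref{sec4}, and Theorem \ref{thm:lower} in Section \ref{sec5}.

\section{The transformed system and the corrected variables}
\label{sec2}

The classical energy method gives a unique maximal solution of \eqref{eq:perturbation} in \(C([0,t_{\max});H^N)\), which continues as long as its \(H^N\) norm stays bounded. On bounded time intervals this norm is equivalent to \(\|\cdot\|_N\). It therefore suffices to prove a priori estimates, and the usual regularization justifies the computations below.

\subsection{Sheared coordinates}

The heat flow preserves \eqref{eq:assumption}. Hence \(a(t,Y)=U'(t,y)\) satisfies, for \(\delta\le1\),
\[U'_{\inf}\le a\le U'_{\sup},\qquad\|a_Y\|_{W^{N+2,\infty}}\lesssim\delta.\]
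From now on \(\nabla=(\partial_X,\partial_Y)\), and
\[\partial_L=\partial_Y-t\partial_X,\qquad\nabla_L=(\partial_X,\partial_L),\qquad\nabla_t=(\partial_X,a\partial_L),\qquad\Delta_t=\partial_X^2+a^2\partial_L^2+aa_Y\partial_L.\]
The last two operators are the physical gradient and Laplacian. Since \(\partial_tU=\nu U''=\nu aa_Y\), the operator \(\partial_t+(U\mp\beta)\partial_x-\nu\Delta\) becomes
\[\mathcal L_\pm=\partial_t\mp\beta\partial_X-\nu(\partial_X^2+a^2\partial_L^2).\]
Thus \eqref{eq:perturbation} reads
\begin{equation}
\label{eq:transformed}
\mathcal L_\pm z^\pm+V^\mp\cdot\nabla z^\pm+az_2^\mp e_1+\nabla_tp=0,\qquad\partial_Xz_1^\pm+a\partial_Lz_2^\pm=0,
\end{equation}
where \(V^\pm\cdot\nabla=z^\pm\cdot\nabla_t\). Incompressibility gives \(\bar z_2^\pm=0\) and
\begin{equation}
\label{eq:V}
V^\pm=(z_1^\pm-taz_2^\pm,\ az_2^\pm)=(\bar z_1^\pm-a\partial_X^{-1}\partial_Yz_2^\pm,\ az_2^\pm),\qquad\nabla\cdot V^\pm=a_Yz_2^\pm.
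\end{equation}
Taking the divergence of \eqref{eq:transformed}, we find \(p_{\ne}=p^L+p^{NL}\), where
\begin{equation}
\label{eq:pressure}
\Delta_tp^L=-2a\partial_Xv_2,\qquad\Delta_tp^{NL}=-\nabla_t\cdot\nabla_t\cdot(z^-\otimes z^+)_{\ne}.
\end{equation}

\subsection{The bootstrap assumption}

Set
\[c_*=\min\{1,(U'_{\inf})^2\},\qquad\kappa=c_*/20.\]
We fix \(T\ge1\) and work on an interval \([0,t_*]\) in one of two cases:
\begin{itemize}
\item[(A)] \(\nu\le T^{-3}\), \(t_*\le T\), and \(\Lambda(t)=1\);
\item[(B)] \(\nu=T^{-3}\), \(t_*\) is arbitrary, and \(\Lambda(t)=e^{\kappa t/T}\).
\end{itemize}
In both cases,
\begin{equation}
\label{eq:Lambda}
\langle t/T\rangle^2\Lambda^{-1}\lesssim1,\qquad\int_0^{t_*}\Lambda^{-1}dt\lesssim T.
\end{equation}
We abbreviate
\[n=\|z_{\ne}\|_N,\qquad g=\|z_2\|_N\le n.\]
Until the end of Section \ref{sec3}, we assume that on \([0,t_*]\),
\begin{equation}
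\label{eq:bootstrap}
\|\bar z\|_N+\Lambda n\le\epsilon_1,\qquad\epsilon_1T\le c_1,
\end{equation}
where \(c_1\le1\) is a small constant. In particular, \(\jt n\lesssim\epsilon_1T\) and \(\jt^2n\lesssim\epsilon_1T^2\).

\begin{lemma}[Transport field and pressure]
\label{lem:basic}
We have
\begin{gather}
\|z_2\|_{N-1}+\|V_{\ne}\|_{N-2}\lesssim\jt^{-1}n,\qquad\|V_{\ne}\|_{N-1}\lesssim n,\qquad\|V^\mp\cdot\nabla z^\pm\|_{N-1}\lesssim\epsilon_1n,\label{eq:V-bounds}\\
\|\nabla_Lp^L\|_s+\|\partial_X^{-1}\nabla_L^2p^L\|_s\lesssim\|v_2\|_s\quad(0\le s\le N),\qquad\|p^{NL}\|_N\lesssim\epsilon_1n.\label{eq:p-bounds}
\end{gather}
\end{lemma}

\begin{proof}
The two expressions for \(V_1\) in \eqref{eq:V} give
\[tz_2=a^{-1}z_{1,\ne}+\partial_X^{-1}\partial_Yz_2.\]
This bounds \(z_2\), and the bounds on \(V_{\ne}\) follow from \eqref{eq:V}. The space \(H^{N-1}\) is an algebra and \(\bar V\cdot\nabla\bar z=0\), which yields the last bound in \eqref{eq:V-bounds}.

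For \(f\) with zero average, \(i\in\{0,2\}\), and \(0\le s\le N\), we claim that
\[\big\||\nabla_L|^{2-i}\Delta_t^{-1}f\big\|_s\lesssim\big\||\nabla_L|^{-i}f\big\|_s.\]
For \(|m|\le2\), the norm \(\||\nabla_L|^mf\|\) is equivalent to the \(H^m\) norm in \((x,y)\), uniformly in \(t\). This follows from \(\partial_L=(U')^{-1}\partial_y\) for \(m\ge0\), and by duality for \(m<0\). So the case \(s=0\) is the standard estimate for the Laplacian on nonzero modes. Next, \(\partial_X\) commutes with \(\Delta_t\), and \([\partial_Y^s,\Delta_t]\) is a sum of operators \((\chi_1\partial_L^2+\chi_2\partial_L)\partial_Y^{s'}\) with \(s'<s\) and \(\chi_1,\chi_2\) bounded in \(W^{2,\infty}\). The claim follows by induction on \(s\). Applying it to \eqref{eq:pressure}, with \(i=0\) for \(p^L\) and \(i=2\) for \(p^{NL}\), proves \eqref{eq:p-bounds}.
\end{proof}

\subsection{Corrected variables}

Let \(\varphi=\partial_X^{-1}b_2\) be the nonzero-mode part of the magnetic potential. Then \(a\partial_L\varphi=-b_{1,\ne}\), and so
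\begin{equation}
\label{eq:phi-bounds}
\|\varphi\|_N+\|\partial_X\varphi\|_N\lesssim g,\qquad\|\nabla_L\varphi\|_N\lesssim\|b_{\ne}\|_N.
\end{equation}
Subtract the second components of the two equations in \eqref{eq:transformed}. Since
\[z^-\cdot\nabla_tz_2^+-z^+\cdot\nabla_tz_2^-=2\partial_X(v_1b_2-b_1v_2),\]
we obtain, for both signs,
\begin{equation}
\label{eq:phi}
\mathcal L_\pm\varphi=\beta z_2^\mp+q,\qquad q=(b_1v_2-v_1b_2)_{\ne},\qquad\|q\|_N\lesssim\epsilon_1n.
\end{equation}
There is no pressure in this equation, and no derivative in its nonlinearity.

Following \cite{Li}, put \(\widetilde z^\pm=z^\pm+\beta^{-1}a\varphi e_1\). We have \(\mathcal L_\pm a=0\), because \(U'\) solves the heat equation. We also have the product rule
\begin{equation}
\label{eq:product}
\mathcal L_\pm(f_1f_2)=f_1\mathcal L_\pm f_2+f_2\mathcal L_\pm f_1-2\nu\nabla_tf_1\cdot\nabla_tf_2.
\end{equation}
Hence the term \(az_2^\mp e_1\) cancels, and
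\begin{equation}
\label{eq:ztilde}
\mathcal L_\pm\widetilde z^\pm+V^\mp\cdot\nabla z^\pm+\nabla_tp=\beta^{-1}\big(aq+2\nu aa_Yb_{1,\ne}\big)e_1.
\end{equation}

We now include the shear created by the perturbation. For \(\Gamma\in\{\partial_X^N,\partial_Y^N\}\), define
\begin{equation}
\label{eq:w}
\sigma^\pm=a\partial_Lz_{1,\ne}^\pm,\qquad r_\Gamma^\pm=\beta^{-1}\sigma^\pm\Gamma\varphi,\qquad w_\Gamma^\pm=\Gamma\widetilde z^\pm+r_\Gamma^\pm e_1.
\end{equation}
We often drop the indices, and \(\sum\) means summation over \(\Gamma\) and \(\pm\). By \eqref{eq:bootstrap},
\begin{equation}
\label{eq:sigma}
\|\sigma\|_3\lesssim\jt n\lesssim\epsilon_1T,\qquad\|\nabla_L\sigma\|_{L^\infty}+\jt\|\sigma\|_{L^\infty}\lesssim\epsilon_1T^2.
\end{equation}
Together with \eqref{eq:phi-bounds}, this gives
\begin{equation}
\label{eq:r}
\|r\|+\|\partial_Xr\|\lesssim\epsilon_1Tg,\qquad\|\nabla_Lr\|\lesssim\epsilon_1T^2n.
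\end{equation}

The point of the next lemma is that the error \(F\) carries no factor of \(t\).

\begin{lemma}[The corrected system]
\label{lem:corrected}
The variables \(w=w_\Gamma^\pm\) satisfy
\begin{equation}
\label{eq:corrected}
\mathcal L_\pm w+V^\mp\cdot\nabla w+\Gamma\nabla_tp=\nu H+F,\qquad\|F\|\lesssim\epsilon_1n,
\end{equation}
where
\[H=[\Gamma,a^2]\partial_L^2\widetilde z^\pm+2\beta^{-1}\Gamma(aa_Yb_{1,\ne})e_1.\]
\end{lemma}

\begin{proof}
In this proof, \(f_1\simeq f_2\) means that \(\|f_1-f_2\|\lesssim\epsilon_1n\).

\noindent\textbf{Step 1. The transport term.} Write \(\Gamma=\partial^N\) and expand \(\Gamma(V^\mp\cdot\nabla z^\pm)\). For \(1\le i\le N-1\), the factors of \(\partial^iV\cdot\nabla\partial^{N-i}z\) lie in \(H^{N-1-i}\) and \(H^{i-1}\), and one of these exponents is at least \(2\). The product of the two zero modes vanishes. By \eqref{eq:V-bounds}, these terms are \(\simeq0\).

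By the first formula in \eqref{eq:V}, the term with all derivatives on \(V\) is
\[\Gamma V^\mp\cdot\nabla z^\pm=\Gamma z_1^\mp\,\partial_Xz^\pm+\Gamma(az_2^\mp)\,\partial_Lz^\pm.\]
The first product is \(\simeq0\). In the second, \(\partial_L\bar z=\partial_Y\bar z\) and \(\partial_Lz_2=-a^{-1}\partial_Xz_1\) are \(O(\epsilon_1)\) in \(L^\infty\), so only \(\partial_Lz_{1,\ne}\) matters. Moreover,
\[\big\|[\Gamma,a]z_2\;\partial_Lz_{1,\ne}\big\|\lesssim\|z_2\|_{N-1}\jt n\lesssim\epsilon_1n.\]
We conclude that
\begin{equation}
\label{eq:reaction}
\Gamma(V^\mp\cdot\nabla z^\pm)\simeq V^\mp\cdot\nabla\Gamma z^\pm+\sigma^\pm\Gamma z_2^\mp e_1.
\end{equation}

We may replace \(\Gamma z^\pm\) by \(w\) in the first term on the right. Indeed, \(V\cdot\nabla=z\cdot\nabla_t\), so \eqref{eq:phi-bounds} gives
\[\|V\cdot\nabla\Gamma(a\varphi)\|+\|V\cdot\nabla\Gamma\varphi\|\lesssim\epsilon_1n.\]
Also \(\|\sigma\|_{L^\infty}\lesssim1\) and \(\|V\cdot\nabla\sigma\|_{L^\infty}\lesssim\epsilon_1\), by \eqref{eq:sigma}.

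\noindent\textbf{Step 2. The equation for \(\sigma\).} Apply \(\partial_y\) to the nonzero-mode part of the first component of \eqref{eq:perturbation}. This gives
\[\mathcal L_\pm\sigma^\pm=-a\partial_Xz_1^\pm-aa_Yz_2^\mp+a^2\big(a^{-1}\partial_Xz_1^\mp\big)-a\partial_L\big(\partial_Xp+(V^\mp\cdot\nabla z_1^\pm)_{\ne}\big).\]
By Lemma \ref{lem:basic} and the embedding \(H^2\subset L^\infty\),
\[\|\mathcal L_\pm\sigma^\pm\|_{L^\infty}\lesssim n+\|\nabla_Lp^L\|_3+\jt\big(\|p^{NL}\|_4+\|V\cdot\nabla z\|_3\big)\lesssim n+\jt\epsilon_1n\lesssim\epsilon_1.\]

\noindent\textbf{Step 3. The cancellation.} We have \(\mathcal L_\pm\Gamma=\Gamma\mathcal L_\pm+\nu[\Gamma,a^2]\partial_L^2\). Thus \eqref{eq:phi} and \eqref{eq:product} give
\[\beta\mathcal L_\pm r=\sigma\big(\beta\Gamma z_2^\mp+\Gamma q+\nu[\Gamma,a^2]\partial_L^2\varphi\big)+\Gamma\varphi\,\mathcal L_\pm\sigma-2\nu\nabla_t\sigma\cdot\nabla_t\Gamma\varphi.\]
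Since \(\|\partial_L^2\varphi\|_{N-1}\lesssim\jt n\), the two terms containing \(\nu\) are \(O(\nu T^2\epsilon_1n)\) by \eqref{eq:sigma}, and \(\nu T^2\le1\). The terms containing \(q\) and \(\mathcal L_\pm\sigma\) are \(\simeq0\) by \eqref{eq:phi} and Step 2. Hence
\[\mathcal L_\pm r\simeq\sigma^\pm\Gamma z_2^\mp.\]
Apply \(\Gamma\) to \eqref{eq:ztilde} and add \(\mathcal L_\pm(re_1)\). The last term of \eqref{eq:reaction} cancels, and \eqref{eq:corrected} follows.
\end{proof}

\section{The weighted energy estimate}
\label{sec3}

We now build an energy for \eqref{eq:corrected} that controls the pressure and tolerates the transport term.

\subsection{The basic energy}

For \(k\ne0\), set \(\rho=\eta-kt\) and
\[\lambda_1=|k|,\qquad\lambda_2=T+|k|,\qquad d_i=\frac{|k|\lambda_i}{\lambda_i^2+\rho^2},\qquad d=d_1+d_2.\]
Define
\begin{equation}
\label{eq:theta}
\theta(t,k,\eta)=\int_0^td(\tau,k,\eta)\,d\tau=\sgn(k)\sum_{i=1}^2\Big(\arctan\frac{\eta}{\lambda_i}-\arctan\frac{\rho}{\lambda_i}\Big)\in[0,2\pi].
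\end{equation}
For \(k=0\), set \(d_1=d_2=d=\theta=0\). We identify symbols with their Fourier multipliers and put
\[S=e^{-\gamma\theta},\qquad\mathcal K=\sqrt{d_1}=|\partial_X||\nabla_L|^{-1},\qquad Mf=\bar f+\Lambda Sf_{\ne}.\]
Here \(\gamma=C_0+1\), where \(C_0\) is the constant in Lemma \ref{lem:pressure}, which does not depend on \(\gamma\). The energy and its dissipation are
\begin{align*}
\mathcal E&=\frac12\|\bar z\|_{L^2_y}^2+\frac12\sum\|Mw\|^2,\\
\mathcal D&=\nu\|\partial_y\bar z\|_{L^2_y}^2+\sum\big(\|\sqrt d\,Mw\|^2+\nu\|\nabla_LMw\|^2\big).
\end{align*}

\begin{proposition}[Energy estimate]
\label{prop:energy}
Assume \eqref{eq:assumption} and \eqref{eq:bootstrap}, with \(\delta\) and \(c_1\) sufficiently small. Then, on \([0,t_*]\),
\begin{equation}
\label{eq:equivalence}
\mathcal E\approx\|\bar z\|_N^2+\Lambda^2\|z_{\ne}\|_N^2
\end{equation}
and
\begin{equation}
\label{eq:energy}
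\frac d{dt}\mathcal E+\frac{c_*}2\mathcal D\lesssim\epsilon_1\Lambda^{-1}\mathcal E.
\end{equation}
\end{proposition}

The factors of \(S\) play different roles. The factor \(\exp(\gamma\arctan(\rho/k))\) is the analogue of the weight in \cite{Li}, and its decrease controls the pressure. The terms of \eqref{eq:theta} that involve \(\eta\) alone make \(S\) tend to \(1\) as \(|\eta|\to\infty\), so that no derivative is lost when \(k\) changes sign. Finally, transport by \(V_{\ne}\) shifts \(\rho\) by multiples of \(t\) and can carry it across zero. The resulting jump of the weight is paid for by \(d_2\).

\subsection{Technical lemmas}

The first lemma is where slow variation enters.

\begin{lemma}[Commutators with the shear rate]
\label{lem:commutator}
Let \(\chi\in\{a,a_Y,a^2,aa_Y\}\), and let \(f\) have zero average. Then
\[\|[S^{\pm1},\chi]f\|\lesssim\delta\|\partial_X^{-1}f\|,\qquad\|[S\Gamma,\chi]f\|\lesssim\delta\|\partial_X^{-1}f\|_N.\]
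\end{lemma}

\begin{proof}
Fix \(k\ne0\) and let \(m=e^{\mp\gamma\theta}\). By \eqref{eq:theta}, \(\partial_\eta\theta\) is a signed sum of four functions of the form \(\lambda/(\lambda^2+(\eta-\eta_0)^2)\) with \(\lambda\ge|k|\). Therefore
\begin{equation}
\label{eq:m}
|\partial_\eta m|\lesssim|k|^{-1},\qquad\|\partial_\eta m\|_{L^2_\eta}\lesssim|k|^{-1/2},\qquad\|\partial_\eta^2m\|_{L^2_\eta}\lesssim|k|^{-3/2}.
\end{equation}
The multiplier \(m-1\) is convolution with a function \(J(Y)\), and Plancherel's theorem gives
\[\|YJ\|_{L^1}\lesssim\|YJ\|_{L^2}^{1/2}\|Y^2J\|_{L^2}^{1/2}\lesssim|k|^{-1}.\]
The kernel of the commutator is bounded by \(\|\chi_Y\|_{L^\infty}|Y-Y'||J(Y-Y')|\), so Young's inequality proves the first estimate. For the second, write \([S\Gamma,\chi]=[S,\chi]\Gamma+S[\Gamma,\chi]\) and use
\[\|[\Gamma,\chi]f\|\lesssim\delta\|f\|_{N-1}\le\delta\|\partial_X^{-1}f\|_N.\qedhere\]
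\end{proof}

We next compare the weight at two frequencies. A prime indicates evaluation at \((k',\eta')\).

\begin{lemma}[Variation of the weight]
\label{lem:variation}
Let \((k,\eta),(k',\eta')\in\mathbb Z\times\mathbb R\), and put \(R=(1+|k-k'|^2+|\eta-\eta'|^2)^{1/2}\). Then
\[|(k',\eta')|\,|\theta-\theta'|\lesssim R^3\jt\Big(1+T\langle t/T\rangle^2\sqrt{dd'}\Big).\]
\end{lemma}

\begin{proof}
\noindent\textbf{Case 1: \(|k'|\le2|k-k'|\).} We first show that
\begin{equation}
\label{eq:theta-size}
|(k,\eta)|\,\theta\lesssim|k|\jt.
\end{equation}
If \(|\eta|\le2|k|t\), this follows from \(\theta\le2\pi\). Otherwise \(|\eta-k\tau|\ge|\eta|/2\) for \(0\le\tau\le t\). Then \(d_i(\tau)\le|k|/|\eta|\), and \eqref{eq:theta-size} follows by integration. In the present case \(|k|+|k'|\lesssim R\). Applying \eqref{eq:theta-size} at both frequencies gives \(|(k',\eta')|(\theta+\theta')\lesssim R\jt\).

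In the remaining cases \(|k'|>2|k-k'|\). Along the segment joining the two frequencies, the first coordinate has constant sign, has modulus at least \(1\), and is comparable to \(k'\). The quantity \(\rho\) varies by at most \(R\jt\) along this segment.

\noindent\textbf{Case 2: \(|k'|+|\rho'|\ge4R\jt\).} Along the segment, \(\lambda_i\approx\lambda_i'\) and \(\lambda_i+|\rho|\approx\lambda_i'+|\rho'|\). Hence \(d\) is comparable to \(\sqrt{dd'}\) at every point of it. For \(\lambda\in\{\lambda_1,\lambda_2\}\), we have \(|\partial_k\lambda|=1\) and \(\lambda\ge|k|\). Therefore
\begin{align*}
|(k,\eta)|\,\Big|\nabla_{k,\eta}\arctan\frac\eta\lambda\Big|&\le\frac{(\lambda+|\eta|)^2}{\lambda^2+\eta^2}\le2,\\
|(k,\eta)|\,\Big|\nabla_{k,\eta}\arctan\frac\rho\lambda\Big|&\le\frac{(\jt|k|+|\rho|)(\jt\lambda+|\rho|)}{\lambda^2+\rho^2}\le\jt^2d+\jt+1.
\end{align*}
The modulus of any point of the segment is at least \(|(k',\eta')|/(2R)\). The mean value theorem now gives the bound \(CR^2(\jt+\jt^2\sqrt{dd'})\), which suffices because \(\jt\le T\langle t/T\rangle\).

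\noindent\textbf{Case 3: \(|k'|+|\rho'|<4R\jt\).} Here
\[|(k',\eta')|\le\jt|k'|+|\rho'|\lesssim R\jt|k'|.\]
At both frequencies, \(\lambda_2+|\rho|\lesssim RT\langle t/T\rangle\) and \(\lambda_2\ge T\). Thus
\[\min\{d_2,d_2'\}\gtrsim\frac{|k'|}{R^2T\langle t/T\rangle^2}.\]
These two inequalities and \(|\theta-\theta'|\le2\pi\) complete the proof.
\end{proof}

\begin{lemma}[The transport term]
\label{lem:transport}
For \(V\in\{V^+,V^-\}\) and real-valued \(f\),
\[|\langle V\cdot\nabla f,S^2f\rangle|\lesssim\epsilon_1\Lambda^{-1}\|f\|^2+\epsilon_1T\|\sqrt d\,f\|^2+\epsilon_1\|f_{\ne}\|^2.\]
\end{lemma}

\begin{proof}
Integration by parts gives
\[\langle V\cdot\nabla f,S^2f\rangle=-\frac12\langle(\nabla\cdot V)Sf,Sf\rangle+\langle[S,\bar z_1]\partial_Xf,Sf\rangle+\langle[S,V_{\ne}]\cdot\nabla f,Sf\rangle.\]
By \eqref{eq:V}, the first term is \(O(n\|f\|^2)\). The second involves only nonzero modes, and it is \(O(\epsilon_1\|f_{\ne}\|^2)\) by the first bound in \eqref{eq:m}.

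For the third, we pass to Fourier variables and use \(|e^{-\gamma\theta}-e^{-\gamma\theta'}|\le\gamma|\theta-\theta'|\). Lemma \ref{lem:variation} and Young's inequality bound it by
\[C\jt\,\big\|\langle k,\eta\rangle^3\widehat{V_{\ne}}\big\|_{\ell^1_kL^1_\eta}\Big(\|f\|^2+T\langle t/T\rangle^2\|\sqrt d\,f\|^2\Big).\]
The \(\ell^1L^1\) norm is at most \(C\|V_{\ne}\|_5\), which is \(O(\jt^{-1}n)\) by \eqref{eq:V-bounds}, since \(N\ge7\). It remains to use \(n\le\epsilon_1\Lambda^{-1}\) and \eqref{eq:Lambda}.
\end{proof}

The last lemma treats the pressure. Its leading constant must be independent of \(\gamma\).

\begin{lemma}[The pressure term]
\label{lem:pressure}
There is a constant \(C_0\), depending only on \(U'_{\inf},U'_{\sup},\beta\), with the following property. Fix any \(\gamma>0\), allow the other constants to depend on \(\gamma\), and let \(\delta\) and \(c_1\) be sufficiently small. With \(\mathcal G=\sum\|\mathcal KSw\|^2\), we have
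\begin{align}
\sum|\langle S\Gamma\nabla_tp^L,Sw\rangle|&\le(C_0+C\delta+C\epsilon_1T)\mathcal G,\label{eq:pL}\\
\sum|\langle S\Gamma\nabla_tp^{NL},Sw\rangle|&\lesssim\epsilon_1n^2.\label{eq:pNL}
\end{align}
Furthermore,
\begin{equation}
\label{eq:p-reverse}
\sum_\pm|\langle S^{-1}\nabla_tp^L,S^{-1}\widetilde z^\pm\rangle|\le(C_0+C\delta)\sum_\pm\|\mathcal KS^{-1}\widetilde z^\pm\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Put \(Q=S\Gamma\) and \(\vartheta=\delta+\epsilon_1T\). Within this proof, \(C_0\) may increase from line to line, but it never depends on \(\gamma\). We use Lemma \ref{lem:commutator} throughout, together with the identity
\begin{equation}
\label{eq:commute}
[Q,a]\partial_L=\partial_L[Q,a]-[Q,a_Y].
\end{equation}

\noindent\textbf{Step 1. The vertical components.} Let \(u\) be one of \(z^+,z^-,b\). Since \(\bar u_2=0\),
\[\|Qu_2\|\le\|\mathcal KQu_2\|+\big\||\nabla_L|^{-1}\partial_LQu_2\big\|.\]
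Applying \(Q\) to the divergence constraint gives
\[a\partial_LQu_2=-\partial_XQu_1-\partial_L[Q,a]u_2+[Q,a_Y]u_2.\]
On nonzero modes, multiplication by \(a^{-1}\) is bounded by \(C_0\) in the norm \(\|\nabla_L\cdot\|\). By duality, the same holds in the norm \(\||\nabla_L|^{-1}\cdot\|\). Hence
\begin{equation}
\label{eq:vertical}
\|Qu_2\|\le C_0\|\mathcal KQu\|+C\delta g.
\end{equation}

The term \(a\varphi\) cancels in the difference \(w^+-w^-\), so
\[2Qb=Sw^+-Sw^--S(r^+-r^-)e_1.\]
By \eqref{eq:vertical} and \eqref{eq:r}, \(\|Qb_2\|\le C_0\mathcal G^{1/2}+C\vartheta g\). Commuting \(a\) with \(Q\), we get the same bound for \(\|Q(ab_2)\|\), and therefore for \(\|Q(a\varphi)\|\). Now use
\[Qz^\pm=Sw^\pm-\big(\beta^{-1}Q(a\varphi)+Sr^\pm\big)e_1\]
in \eqref{eq:vertical}. This yields
\begin{equation}
\label{eq:ghost}
\|Qz_2^\pm\|+\|Q(ab_2)\|\le C_0\mathcal G^{1/2}+C\vartheta g.
\end{equation}
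Since \(g\lesssim\sum\|Qz_2^\pm\|\), the smallness of \(\vartheta\) implies
\begin{equation}
\label{eq:g}
g\lesssim\mathcal G^{1/2}.
\end{equation}

\noindent\textbf{Step 2. Integration by parts.} Let \(P\) have zero average. From \eqref{eq:w} and \(\partial_Xz_1=-a\partial_Lz_2\), we obtain
\begin{equation}
\label{eq:parts}
\langle Q\nabla_tP,Sw\rangle=-\big\langle QP,\ \beta^{-1}Q(ab_2)+S\partial_Xr\big\rangle+\mathcal C(P),
\end{equation}
where
\begin{align*}
\mathcal C(P)&=\langle Q(a\partial_LP),Qz_2\rangle+\langle QP,Q(a\partial_Lz_2)\rangle\\
&=\langle[Q,a]\partial_LP,Qz_2\rangle+\langle QP,[Q,a]\partial_Lz_2\rangle-\langle a_YQP,Qz_2\rangle.
\end{align*}
We estimate \(\mathcal C(P)\) in two ways. First, use \eqref{eq:commute} in the second term to move \(\partial_L\) onto \(P\). This gives
\begin{equation}
\label{eq:C1}
|\mathcal C(P)|\lesssim\delta\|\nabla_LP\|_N\,g.
\end{equation}
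Alternatively, use \eqref{eq:commute} in the first term to move \(\partial_L\) onto \(z_2\). Since
\[\|\partial_X[Q,a]P\|\lesssim\delta\|P\|_N,\qquad\|\partial_X^{-1}\partial_Lz_2\|_N=\|a^{-1}z_{1,\ne}\|_N\lesssim n,\]
this gives
\begin{equation}
\label{eq:C2}
|\mathcal C(P)|\lesssim\delta\|P\|_N\,n.
\end{equation}
For \(P=p^{NL}\), the estimates \eqref{eq:parts}, \eqref{eq:C2}, \eqref{eq:r}, and \eqref{eq:p-bounds} prove \eqref{eq:pNL}.

\noindent\textbf{Step 3. The linear pressure.} By \eqref{eq:pressure},
\[\Delta_tQp^L=-2a\partial_XQv_2-2[Q,a]\partial_Xv_2-[Q,a^2]\partial_L^2p^L-[Q,aa_Y]\partial_Lp^L.\]
The last three terms have norm \(O(\delta g)\), by \eqref{eq:p-bounds}. On nonzero modes, \(\Delta_t^{-1}\) and \(\Delta_t^{-1}\partial_X\) are bounded by \(C_0\) on \(L^2\), as one sees in the variables \((x,y)\). Thus
\[\|Qp^L\|\le C_0\|Qv_2\|+C\delta g.\]
Insert this bound in \eqref{eq:parts}. Then \eqref{eq:ghost}, \eqref{eq:g}, \eqref{eq:C1}, \eqref{eq:r}, and \eqref{eq:p-bounds} give \eqref{eq:pL}.

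To prove \eqref{eq:p-reverse}, repeat the argument for \eqref{eq:pL} with \(S^{-1}\) in place of \(S\), with \(\Gamma=I\) and \(r=0\), and with \(\|\cdot\|_0\) in place of \(\|\cdot\|_N\). The required inputs are the first estimate of Lemma \ref{lem:commutator} and \eqref{eq:p-bounds} with \(s=0\).
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}

\begin{proof}
\noindent\textbf{Step 1. Equivalence of norms.} The average of \(\widetilde z\) is \(\bar z\), and \(\widetilde z^+-\widetilde z^-=2b\). Together with \eqref{eq:phi-bounds}, this shows that
\[\|\widetilde z_{\ne}\|_N\approx n,\qquad\|\nabla_L\widetilde z_{\ne}\|_N\approx\|\nabla_Lz_{\ne}\|_N.\]
On nonzero modes, the two operators \(\Gamma\) together control the \(H^N\) norm. On the zero mode, \(\partial_Y^N\) and the \(L^2\) norm do. Since \(\|r\|\lesssim c_1n\), we obtain \eqref{eq:equivalence} for small \(c_1\), as well as
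\[\mathcal N:=\sum\|Mw_{\ne}\|^2\approx\Lambda^2n^2.\]

Set \(h^2=\|\partial_Y\bar z\|_N^2+\Lambda^2\|\nabla_Lz_{\ne}\|_N^2\). The same reasoning, with the second bound in \eqref{eq:r} and \(\nu\epsilon_1^2T^4\le\epsilon_1\), gives
\begin{equation}
\label{eq:h}
\|Mw\|\lesssim h,\qquad\nu h^2\lesssim\mathcal D+\epsilon_1\mathcal N.
\end{equation}

In case (B), we also have
\begin{equation}
\label{eq:enhanced}
\mathcal N\le5T\mathcal D.
\end{equation}
Indeed, let \(k\ne0\). If \(k^2+\rho^2\ge T^2\), then \(\nu(k^2+\rho^2)\ge T^{-1}\). Otherwise \(d_2\ge(5T)^{-1}\).

\noindent\textbf{Step 2. The energy identity.} The operator \(\beta\partial_X\) is skew-adjoint and commutes with \(M\). The average of the pressure contributes nothing, because \(\bar w_2=0\). Hence \eqref{eq:corrected} gives
\begin{align}
\frac d{dt}\frac12\|Mw\|^2={}&-\gamma\|\sqrt d\,Mw\|^2+\frac{\Lambda'}{\Lambda}\|Mw_{\ne}\|^2-\Lambda^2\langle S\Gamma\nabla_tp_{\ne},Sw\rangle\notag\\
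&+\nu\big\langle M\big((\partial_X^2+a^2\partial_L^2)w+H\big),Mw\big\rangle-\langle V\cdot\nabla w,M^2w\rangle+\langle MF,Mw\rangle.\label{eq:identity}
\end{align}
Recall that \(\gamma=C_0+1\) and \(d\ge d_1\). By Lemma \ref{lem:pressure}, the first and third terms on the right sum to at most
\[-\sum\|\sqrt d\,Mw\|^2+C(\delta+\epsilon_1T)\mathcal D+C\epsilon_1\mathcal N.\]

Splitting \(F\) into zero and nonzero modes, we obtain
\[|\langle MF,Mw\rangle|\lesssim\epsilon_1n\|\bar w\|+\epsilon_1\Lambda n\|Mw_{\ne}\|\lesssim\epsilon_1\Lambda^{-1}\mathcal E+\epsilon_1\mathcal N.\]
For the remaining part of \(\mathcal E\), we average \eqref{eq:perturbation} in \(x\) and use \eqref{eq:V-bounds}:
\[\frac d{dt}\frac12\|\bar z\|_{L^2_y}^2+\nu\|\partial_y\bar z\|_{L^2_y}^2\lesssim\epsilon_1n\|\bar z\|_{L^2_y}\lesssim\epsilon_1\Lambda^{-1}\mathcal E.\]

\noindent\textbf{Step 3. The viscous terms.} Write
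\begin{align*}
a^2\partial_L^2w&=\partial_L(a^2\partial_Lw)-(a^2)_Y\partial_Lw,\\
[\Gamma,a^2]\partial_L^2\widetilde z&=\partial_L[\Gamma,a^2]\partial_L\widetilde z-[\Gamma,(a^2)_Y]\partial_L\widetilde z.
\end{align*}
Multiplication by a function of \(Y\) preserves each horizontal mode, so it commutes with the factor \(\Lambda\) in \(M\). We integrate by parts in the two terms that begin with \(\partial_L\). Lemma \ref{lem:commutator} and \(\|Mw\|\lesssim h\) then bound the viscous term in \eqref{eq:identity} by
\[-\nu\|\partial_XMw\|^2-\nu\|a\partial_LMw\|^2+C\delta\nu\big(\|\nabla_LMw\|^2+h^2\big).\]
By \eqref{eq:h}, this is at most
\[-c_*\nu\|\nabla_LMw\|^2+C\delta\mathcal D+C\epsilon_1\mathcal N.\]

\noindent\textbf{Step 4. The transport term.} Since \(M^2w=S^2w+(\Lambda^2-1)S^2w_{\ne}\), we have
\[\langle V\cdot\nabla w,M^2w\rangle=\langle V\cdot\nabla w,S^2w\rangle+(\Lambda^2-1)\langle V\cdot\nabla w_{\ne},S^2w_{\ne}\rangle+(\Lambda^2-1)\langle V_2\partial_Y\bar w,S^2w_{\ne}\rangle.\]
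Apply Lemma \ref{lem:transport} to the components of \(w\) and of \(\Lambda w_{\ne}\). It bounds the first two terms by
\[C\big(\epsilon_1\Lambda^{-1}\mathcal E+\epsilon_1T\mathcal D+\epsilon_1\mathcal N\big).\]
The third term vanishes in case (A). In case (B),
\[\Lambda^2-1\le2\kappa\frac tT\Lambda^2,\qquad\|V_2\|_{L^\infty}\lesssim\epsilon_1\Lambda^{-1}\jt^{-1}.\]
By \eqref{eq:enhanced} and \(\nu^{-1/2}=T^{3/2}\), the third term is therefore at most
\[C\frac{\epsilon_1}T\|\partial_Y\bar w\|\,\mathcal N^{1/2}\lesssim\frac{\epsilon_1}T\,\nu^{-1/2}\mathcal D^{1/2}\,(T\mathcal D)^{1/2}=\epsilon_1T\mathcal D.\]

\noindent\textbf{Step 5. Conclusion.} Adding these estimates, we find
\[\frac d{dt}\mathcal E+c_*\mathcal D\le\frac{\Lambda'}\Lambda\mathcal N+C(\delta+\epsilon_1T)\mathcal D+C\epsilon_1\mathcal N+C\epsilon_1\Lambda^{-1}\mathcal E.\]
In case (A), \(\Lambda=1\) and \(\mathcal N\le2\mathcal E\). In case (B), \eqref{eq:enhanced} gives
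\[\frac{\Lambda'}\Lambda\mathcal N\le5\kappa\mathcal D=\frac{c_*}4\mathcal D,\qquad\epsilon_1\mathcal N\le5\epsilon_1T\mathcal D.\]
In either case, \eqref{eq:energy} follows once \(\delta\) and \(c_1\) are small enough.
\end{proof}

\section{Stability and enhanced dissipation}
\label{sec4}

We close the bootstrap, first in case (B) and then in case (A).

\begin{proof}[Proof of Theorems \ref{thm:threshold} and \ref{thm:lifespan}]
\noindent\textbf{Step 1. Improvement of the bootstrap bound.} Suppose that \eqref{eq:bootstrap} holds on \([0,t_*]\). By \eqref{eq:energy}, \eqref{eq:Lambda}, and Gronwall's inequality,
\[\mathcal E(t)\le e^{C\epsilon_1T}\mathcal E(0)\lesssim\mathcal E(0).\]
At \(t=0\), the norm \(\|\cdot\|_N\) is equivalent to the \(H^N\) norm in \((x,y)\). Hence \eqref{eq:equivalence} gives
\begin{equation}
\label{eq:improved}
\|\bar z\|_N+\Lambda\|z_{\ne}\|_N\le C_1\epsilon\qquad\text{on }[0,t_*],
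\end{equation}
with \(C_1\ge1\) independent of \(\epsilon_1\). We may assume that \(\epsilon>0\), and that \(C_1\) is large enough for \eqref{eq:improved} to hold at \(t=0\) for all data. Choose
\[\epsilon_1=2C_1\epsilon,\qquad c_0=\frac{c_1}{2C_1}.\]
Whenever \(\epsilon T\le c_0\), the bound \eqref{eq:improved} strictly improves \eqref{eq:bootstrap}. By continuity, the solution then exists and satisfies \eqref{eq:improved} on \([0,T]\) in case (A), and on \([0,\infty)\) in case (B).

\noindent\textbf{Step 2. Choice of \(T\).} If \(\epsilon\le c_0\nu^{1/3}\), take \(T=\nu^{-1/3}\) and use case (B). This gives \eqref{eq:main} for all \(t\ge0\).

If \(c_0\nu^{1/3}<\epsilon\le c_0\), take \(T=c_0/\epsilon\). Then \(T\ge1\) and \(\nu<T^{-3}\), so case (A) applies. Since \(\nu^{1/3}t\le1\) on \([0,T]\), we obtain \eqref{eq:main} on this interval.

\noindent\textbf{Step 3. The physical variables.} The change of variables \eqref{eq:coordinates} has Jacobian comparable to \(1\). Therefore \(\|f\|_{L^2\cap L^\infty}\lesssim\|f\|_2\), uniformly in time. The three bounds in \eqref{eq:rates} now follow from
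\[\|z_{\ne}\|_2\le n,\qquad\|z_2\|_2\lesssim\jt^{-1}n,\qquad\|\nabla_tz_{\ne}\|_2\lesssim\jt n,\]
where the second inequality is part of \eqref{eq:V-bounds}.
\end{proof}

\section{Lower bounds and sharpness}
\label{sec5}

Replacing \(S\) by \(S^{-1}\) reverses the sign of the dissipation produced by the weight. This yields a lower bound for the energy, from which the other lower bounds follow by the interpolation used in \cite{Li}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\noindent\textbf{Step 1. The reversed energy.} With \(T=\min\{c_0/\epsilon,\nu^{-1/3}\}\), Section \ref{sec4} shows that \eqref{eq:bootstrap} holds on \([0,T]\), with \(\epsilon_1=2C_1\epsilon\). By \eqref{eq:pressure} and \eqref{eq:V-bounds},
\[\|\nabla_tp^{NL}\|\lesssim\|z^-\cdot\nabla_tz^+\|\lesssim\epsilon^2.\]
The viscous terms in \eqref{eq:ztilde} are \(O(\nu\jt^2\epsilon)\) in \(L^2\). Since \(\epsilon\lesssim T^{-1}\) and \(\nu T^2\le T^{-1}\), we obtain
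\[\partial_t\widetilde z_{\ne}^\pm\mp\beta\partial_X\widetilde z_{\ne}^\pm+\nabla_tp^L=O_{L^2}(\epsilon/T)\qquad\text{on }[0,T].\]
Using \eqref{eq:p-reverse} and \(\gamma=C_0+1\), we deduce that for small \(\delta\),
\[\frac d{dt}\frac12\|S^{-1}\widetilde z_{\ne}\|^2\ge(1-C\delta)\|\mathcal KS^{-1}\widetilde z_{\ne}\|^2-C\frac{\epsilon^2}T\ge-C\frac{\epsilon^2}T.\]
As in Step 1 of the proof of Proposition \ref{prop:energy}, \(\|S^{-1}\widetilde z_{\ne}\|\approx\|z_{\ne}\|_{L^2}\). Integration in time gives
\[\|z_{\ne}(t)\|_{L^2}^2\ge c'\mu^2\epsilon^2-C\epsilon^2t/T\]
for some \(c'>0\). This proves the first lower bound for \(t\le c\mu^2T\).

\noindent\textbf{Step 2. The vertical components and the vorticity.} The field \(z^\pm_{\ne}\) has stream function \(\partial_x^{-1}z_2^\pm\) and curl \((\omega\pm j)_{\ne}\). Integrating by parts in \((x,y)\), we get
\[\|z_{\ne}^\pm\|_{L^2}^2\le\|z_2^\pm\|_{L^2}\,\|(\omega\pm j)_{\ne}\|_{L^2}.\]
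Summed over both signs, the left side is at least a constant times \(\mu^2\epsilon^2\). Inserting the upper bound from \eqref{eq:rates} for one factor on the right gives the asserted lower bound for the other.
\end{proof}

We finish by deriving \eqref{eq:iff}. If \(\epsilon\le c_0\nu^{1/3}\), then \eqref{eq:main} and \eqref{eq:rates} give
\[\sup_{t\ge0}\|(\omega,j)(t)\|_{L^2}\lesssim\epsilon\nu^{-1/3}.\]
In the other direction, Theorem \ref{thm:lower} at time \(t=c\mu^2T\) gives
\[\sup_{t\ge0}\|(\omega,j)(t)\|_{L^2}\gtrsim\mu^4\min\{c_0,\epsilon\nu^{-1/3}\}.\]
For data \(\epsilon_\nu(v_*,b_*)\), the number \(\mu\) does not depend on \(\nu\), and \eqref{eq:iff} follows.

\end{document}
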